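\documentclass[11pt]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}
\title{BPI subsets of Euclidean spaces need not look down on $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every integer $n\geq 2$ we construct a BPI set of dimension $n$ in $\R^{n+1}$ whose Lipschitz images in $\R^n$ all have measure zero. Thus the looking down order of David and Semmes has no least element in dimension $n$, even among subsets of Euclidean spaces. There is a similar example in every real dimension greater than one.

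The obstruction is a compact set of Assouad dimension $n-1$ that has no regular map into $\R^n$. We detect it by blowing up at points where a Jacobian is almost maximal.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

David and Semmes \cite{DS} call an Ahlfors regular space a BPI space (big pieces of itself) when any two of its balls contain large subsets that are biLipschitz copies of each other after rescaling. They order the BPI spaces of a given dimension by saying that $X$ looks down on $Y$ if a Lipschitz map sends a subset of $X$ onto a subset of $Y$ of positive measure. A basic problem is to describe the bottom of this order. By a theorem of Kirchheim \cite{Kir}, $\R^n$ is minimal. Other natural candidates are not: this was shown for the Heisenberg group by Le Donne, Li and Rajala \cite{LLR}, and for the non-Euclidean products of snowflaked lines by Joseph and Rajala \cite{JR}. See also Li and Schul \cite{LS} for a related characterization of rectifiability.

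Minimality means that nothing lies strictly below $\R^n$. Does $\R^n$ lie below everything else? For abstract spaces the answer is no. The Heisenberg group and many other differentiability spaces have only null Lipschitz images in Euclidean spaces \cite{GCD1}, but for this very reason they have no Euclidean embedding. This leaves the BPI subsets of Euclidean spaces, which include the classical fractals and, by Assouad's theorem \cite{As}, biLipschitz copies of the spaces studied in \cite{JR}. In this class there are several positive results. An ultrametric BPI space of dimension $n$ looks down on $\R^n$ \cite{KMZ}. So does the $n$-dimensional snowflake of the line, through a Peano curve, and so does the $n$-dimensional snowflake of $\R^{n-1}$, by the recent solution of Arnold's problem by Badger and Palmer \cite{BP}. We prove that the general answer is nevertheless negative.

\begin{theorem}\label{main}
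Let $\alpha>1$ be a real number and let $n=\lceil\alpha\rceil$. There is a compact Ahlfors $\alpha$-regular set $X\subset\R^{n+1}$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item There is $c>0$ such that, for all $x\in X$ and $0<r\leq\diam X$, the set $X\cap B(x,r)$ contains a homothetic copy of $X$ of diameter at least $cr$. In particular, $X$ is a BPI space.
\item For every $A\subset X$ and every Lipschitz map $f:A\to\R^n$, we have $\HH^\alpha(f(A))=0$.
\end{enumerate}
\end{theorem}

\begin{coro}\label{noleast}
For every integer $n\geq2$ there is a BPI set $X\subset\R^{n+1}$ of dimension $n$ that does not look down on $\R^n$. There is no BPI space on which both $X$ and $\R^n$ look down.
\end{coro}

The ambient dimension $n+1$ is clearly the smallest possible, and the condition $\alpha>1$ is also necessary (see Section \ref{conclusion}).

The case $\alpha=n$ bears on a question that goes back to Kolmogorov: which compact sets can be mapped onto $[0,1]^n$ by a Lipschitz map? Hausdorff dimension greater than $n$ is sufficient, by Keleti, M\'ath\'e and Zindulka \cite{KMZ}. For subsets of $\R^n$ positive measure is sufficient, by G\'asp\'ar's recent solution of Laczkovich's problem \cite{Ga}. In general positive $\HH^n$-measure is not sufficient, as Vitushkin, Ivanov and Melnikov \cite{VIM} showed with a planar set of positive length (see also \cite{Kel}). Theorem \ref{main} says that for $n\geq 2$ it remains insufficient for Euclidean sets that are both regular and self-similar in the sense of (i). We know of no earlier published Ahlfors regular example in a Euclidean space, with or without self-similarity.

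The theorem is deduced from a statement about regular maps in the sense of David and Semmes, that is, Lipschitz maps with bounded multiplicity at all scales.

\begin{theorem}\label{noregular}
For every $n\geq 2$ there is a compact set $W\subset\R^{n+1}$ of Assouad dimension $n-1$ that admits no regular map into $\R^n$.
\end{theorem}

Here is the plan of the proof for $n=2$. We start from a one-dimensional problem. We describe finitely many points moving in the plane, which at each time form a very sparse set. We show that regular maps from these sets to the line cannot be chosen with a prescribed modulus of continuity in time. The trajectories of the points form a cable in $\R^3$. The set $W$ is obtained by laying thin copies of such cables along a segment, then along each of the resulting curves, and so on.

Suppose that $f:W\to\R^2$ is regular, and look at a point where the speed of $f$ along the curves is almost maximal. The strands of the nearby cables are barely longer than the central curve, and $f$ cannot travel faster on them. Their images therefore have very little length to spend on sideways motion. This provides the modulus of continuity that was shown to be impossible. For $n>2$, the speed is replaced by an $(n-1)$-dimensional Jacobian. Finally we build $X$ so that it contains $W$ at all scales and locations. Although $W$ is a null set in $X$, a map with image of positive measure blows up to a map that is regular on all of $X$.

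Several ingredients have precedents. The last blow-up is due to David and Semmes \cite[Chapter 12]{DS}. Versions of it appear in \cite{JR}, and in \cite{GCD2}, where it gives an obstruction to looking down in terms of Lipschitz dimension. Working at an almost maximal derivative is an idea of Preiss \cite{Pr}, and related stretching arguments are used in \cite{BK,La,LP}. The choice of medians in Section \ref{onedim} imitates Parsons's lower bound for searching a tree \cite{Pa}. Enlargements of a regular set to a regular set of higher dimension are constructed in \cite{MS}.

Section \ref{preli} fixes the terminology. In Section \ref{hull} we place an arbitrary set of small Assouad dimension inside a BPI set. Section \ref{construction} contains the construction of $W$, and Section \ref{onedim} the one-dimensional problem. The blow-up arguments are in Section \ref{blowup}, and the theorems are deduced in Section \ref{conclusion}.

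\section{Preliminaries}\label{preli}

Throughout, $\N=\{1,2,\dots\}$, $n\geq2$ is an integer and $d=n-1$. Balls $B(x,r)$ are open. We write $\HH^\alpha$ for Hausdorff measure and $\Lip(u)$ for the Lipschitz constant of $u$.

A complete metric space $X$ is \emph{Ahlfors $\alpha$-regular} if it carries a Borel measure $\mu$ with $C^{-1}r^\alpha\leq\mu(B(x,r))\leq Cr^\alpha$ for all $x\in X$ and all finite $r\in(0,\diam X]$. Such a measure is comparable to $\HH^\alpha$.

\begin{definition}[BPI space]
An Ahlfors $\alpha$-regular space is a BPI space of dimension $\alpha$ if there are $C,\theta>0$ with the following property. For any two balls $B(x,r)$ and $B(y,t)$ with radii at most the diameter, some closed set $A\subset B(x,r)$ with $\HH^\alpha(A)\geq\theta r^\alpha$ admits a map into $B(y,t)$ that multiplies all distances by factors between $C^{-1}t/r$ and $Ct/r$.
\end{definition}

\begin{definition}[Looking down]
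For BPI spaces $X$ and $Y$ of dimension $\alpha$, $X$ looks down on $Y$ if $\HH^\alpha(f(A))>0$ for some closed $A\subset X$ and some Lipschitz $f:A\to Y$.
\end{definition}

This relation is transitive \cite[Chapter 11]{DS}. The minimality of $\R^n$ is the statement that if $\R^n$ looks down on a BPI space $Y$, then $Y$ looks down on $\R^n$.

Let $\cov(B,r)$ be the least number of sets of diameter at most $r$ needed to cover $B$.

\begin{definition}[Assouad dimension]
A set $F$ is $(C,\beta)$-homogeneous if $\cov(B,r)\leq C(R/r)^\beta$ whenever $0<r\leq R$ and $B\subset F$ has diameter at most $R$. The Assouad dimension of $F$ is the infimum of the $\beta$ for which this holds with some $C$.
\end{definition}

We will use the following remark without comment. If every point of $B\subset\R^k$ is within distance $2r$ of $B'\subset\R^k$, then $\cov(B,r)\leq C(k)\cov(B',r)$.

\begin{definition}[Regular map]\label{defregular}
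Let $K\in\N$. A map is $K$-regular if it is $K$-Lipschitz and if, for every $\delta>0$, there are no $K+1$ points with mutual distances $>\delta$ whose images have mutual distances $<\delta$. A map is regular if it is $K$-regular for some $K$.
\end{definition}

On subsets of Euclidean spaces this agrees with the definition in \cite{DS}, which asks for a Lipschitz map such that the preimage of each ball of radius $r$ is covered by $C$ balls of radius $Cr$. Being $K$-regular is unaffected by rescaling the domain and the target by the same factor. Since the inequalities involving $\delta$ are strict, it also passes to limits.

For a matrix $L$ with $d$ columns and at least $d$ rows, put $J(L)=\sqrt{\det(L^TL)}$. By the Cauchy--Binet formula, $J(L)$ is the Euclidean norm of the vector of $d\times d$ minors of $L$. We need the classical weak continuity of minors, see \cite[Chapter 8]{Da}.

\begin{lemma}\label{minors}
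Let $\Omega\subset\R^d$ be a cube, let $p\geq d$, and let $g_k:\Omega\to\R^p$ be uniformly Lipschitz maps converging uniformly to $g$. Then each $d\times d$ minor of $Dg_k$ converges weak-$*$ in $L^\infty(\Omega)$ to the corresponding minor of $Dg$. In particular, if $J(Dg_k)\leq c_k$ almost everywhere and $c_k\to c$, then $J(Dg)\leq c$ almost everywhere.
\end{lemma}

\section{A BPI set containing a given set}\label{hull}

Let $Q_0=[0,1]^{n+1}$ and $0<\beta<\alpha\leq n$. In this section $W\subset Q_0$ is any nonempty compact set that is $(C_0,\beta)$-homogeneous. In particular, $W$ is Lebesgue null. The constants $c,C$ may depend on all these data.

Let $\QQ$ be the family of maximal closed dyadic subcubes of $Q_0$ disjoint from $W$, and let $\ell(Q)$ be the side of $Q$. These cubes have disjoint interiors and cover $Q_0\setminus W$. The parent of each $Q\in\QQ$ meets $W$, so all points of $Q$ are within distance $C\ell(Q)$ of $W$.

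\begin{lemma}\label{whitney}
For every ball $B(x,r)$,
\begin{equation}\label{packing}
\sum_{Q\in\QQ,\ Q\subset B(x,r)}\ell(Q)^\alpha\leq Cr^\alpha .
\end{equation}
If $x\in W$ and $0<r\leq1$, then $B(x,r)$ contains a cube $Q\in\QQ$ with $\ell(Q)\geq cr$.
\end{lemma}

\begin{proof}
A cube of side $2^{-k}$ in the sum satisfies $2^{-k}\leq 2r$ and lies within distance $C2^{-k}$ of $W\cap B(x,Cr)$. There are thus at most $C(2^kr)^\beta$ such cubes. Summing over $k$ gives \eqref{packing}, as $\beta<\alpha$.

For the second claim, choose a dyadic subcube $P$ of $Q_0$ with $x\in P\subset B(x,r)$ and $\ell(P)\geq cr$. As $P$ meets $W$, the cubes of $\QQ$ contained in $P$ cover almost all of $P$. If $\ell$ is the largest of their sides, comparing volumes and using \eqref{packing} gives $\ell(P)^{n+1}\leq C\ell^{\,n+1-\alpha}r^\alpha$. Hence $\ell\geq cr$.
\end{proof}

The number $\sigma=\sum_{Q\in\QQ}\ell(Q)^\alpha$ is finite, and $\sigma\geq\sum_{Q\in\QQ}\ell(Q)^{n+1}=1$. Put
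\[
q=3^n,\qquad \lambda=(q^{n+1}\sigma)^{-1/\alpha}\leq q^{-(n+1)/n}=\frac1{3q}.
\]
Divide each $Q\in\QQ$ into $q^{n+1}$ equal cubes, and inside each of them take the concentric closed cube of side $\lambda\ell(Q)$. List all the small cubes so obtained as $R_1,R_2,\dots$, with sides $\lambda_1,\lambda_2,\dots$ By construction,
\begin{equation}\label{separation}
\sum_i\lambda_i^\alpha=1,\qquad \lambda_i\leq\frac13,\qquad \dist\Big(R_i,\ W\cup\bigcup_{j\neq i}R_j\Big)\geq\lambda_i .
\end{equation}
Let $S_i$ be the homothety of ratio $\lambda_i$ taking $Q_0$ to $R_i$. For a finite word $\omega=i_1\dots i_k$, possibly empty, put $S_\omega=S_{i_1}\circ\dots\circ S_{i_k}$, $R_\omega=S_\omega(Q_0)$ and $\lambda_\omega=\lambda_{i_1}\cdots\lambda_{i_k}$. Define
\begin{equation}\label{defX}
X=\overline{\bigcup_\omega S_\omega(W)} .
\end{equation}
The cubes $R_i$ accumulate only on $W$. Hence $X=W\cup\bigcup_iS_i(X)$, and by induction $X\cap R_\omega=S_\omega(X)$.

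Give $\N^\N$ the product of the probability vectors $(\lambda_i^\alpha)_i$. Let $\mu$ be the image of this measure under the map sending $(i_1,i_2,\dots)$ to the point of $\bigcap_kR_{i_1\dots i_k}$. Then $\mu$ is a probability measure on $X$ without atoms, $\mu(W)=0$, and
\begin{equation}\label{scaling}
\mu(S_\omega(B))=\lambda_\omega^\alpha\,\mu(B)\quad\text{for all Borel sets }B\subset Q_0.
\end{equation}

\begin{proposition}\label{BPI}
The set $X$ is Ahlfors $\alpha$-regular with the measure $\mu$. It has property (i) of Theorem \ref{main}, and it is a BPI space.
\end{proposition}

\begin{proof}
We first show that $\mu(B)\leq C(\diam B)^\alpha$ for Borel sets $B\subset X$. We may assume $\diam B>0$. Take the longest $\omega$ with $B\subset R_\omega$ and replace $B$ by $S_\omega^{-1}(B)$. By \eqref{scaling}, this reduces us to the case where $B$ is contained in no $R_i$. If $B$ meets $R_i$, then $\lambda_i\leq\diam B$ by \eqref{separation}, so the cube of $\QQ$ containing $R_i$ has side at most $\lambda^{-1}\diam B$. All these cubes lie in one ball of radius $C\diam B$. Since $\mu(Q)=\sigma^{-1}\ell(Q)^\alpha$ for $Q\in\QQ$, the bound follows from \eqref{packing}.

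Next let $x\in X$ and $0<r\leq1$. We claim that $B(x,Cr)$ contains a cube $R_\omega$ with $\lambda_\omega\geq cr$. Take the longest word $\tau$ with $x\in R_\tau$ and $\lambda_\tau\geq r$. After applying $S_\tau^{-1}$ and replacing $r$ by $r/\lambda_\tau$, we may assume that $\tau$ is empty. Then either $x\in W$, or $x\in R_i$ with $\lambda_i<r$. In both cases $\dist(x,W)\leq Cr$. By Lemma \ref{whitney}, a ball $B(x,Cr)$ contains some $Q\in\QQ$ with $\ell(Q)\geq cr$, and any $R_j\subset Q$ proves the claim.

After adjusting the constants, every ball $B(x,r)$ with $x\in X$ and $r\leq\diam X$ contains a set $S_\omega(X)$ with $cr\leq\lambda_\omega\leq Cr$. This gives (i), and it gives $\mu(B(x,r))\geq(cr)^\alpha$. If two balls contain $S_\omega(X)$ and $S_{\omega'}(X)$ in this way, then $S_{\omega'}\circ S_\omega^{-1}$ is the map required in the definition of a BPI space.
\end{proof}

\section{Construction of the set $W$}\label{construction}

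\subsection{Motivation.}
Place several small clusters of fixed points on a horizontal line, and let one more point, a shuttle, travel back and forth just above them. A regular map to $\R$ has to spread the clusters out. The image of the shuttle must then pass over the image of a middle cluster on every trip. Now let each cluster be a smaller configuration of the same kind, with a much slower shuttle. While a slow shuttle is passing over a given value, a faster one has time to complete a trip and pass over it too. So many shuttles can be caught near one value at the same time. Only one shuttle is needed for each cluster, and this keeps the configuration sparse.

\subsection{The moving points.}
Fix $K\in\N$, and put
\[
\rho=\frac1{10K},\qquad r_j=\rho^{(2K+2)j}\quad(j\geq0).
\]
We consider words $w$ of length $|w|\leq K+1$ in the alphabet $\{1,\dots,2K+1\}$. Define real numbers $z_w$ by
\[
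z_\varnothing=0,\qquad z_{wk}=z_w+\rho^k\,r_{|w|}\quad(1\leq k\leq 2K+1).
\]
Each $z_w$ is a sum of distinct positive powers of $\rho$, all larger than $r_{|w|}$. Different words give different sums. We have
\begin{align}
0\leq z_{w'}-z_w&\leq r_{|w|}&&\text{if $w$ is a prefix of $w'$},\label{descend}\\
|z_{wk}-z_{wk'}|&>10K\,r_{|w|+1}&&\text{if }k\neq k'.\label{siblings}
\end{align}
Looking at the first letter where two words differ, we deduce that
\begin{equation}\label{samelevel}
|z_w-z_{w'}|>9r_j\quad\text{if $w\neq w'$ and }|w|=|w'|=j.
\end{equation}

Let $M$ be the number of words of length at most $K+1$ plus the number of words of length at most $K$. Define integers $N_K<N_{K-1}<\dots<N_0$ by
\begin{equation}\label{frequencies}
N_K=4,\qquad N_{j-1}=2000\,K^2M\,r_{K+1}^{-2}\,N_j^2\quad(1\leq j\leq K).
\end{equation}

\begin{definition}\label{family}
The family $\VV_K$ consists of the following $M$ functions from $\R$ to $\R^2$:
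\begin{enumerate}[label=(\alph*)]
\item the anchors $a_w(t)=(z_w,0)$, for $|w|\leq K+1$;
\item the shuttles $u_w(t)=\big(z_w+r_j\sin^2(\pi N_jt),\ r_{j+1}\big)$, for $|w|=j\leq K$.
\end{enumerate}
We call $j$ the level of $u_w$, and we put $F_K(t)=\{v(t):v\in\VV_K\}$.
\end{definition}

These functions are smooth, $1$-periodic and bounded by $2$ in norm, and $a_\varnothing=0$. At each time their values are pairwise distinct, by \eqref{samelevel} and because different levels have different heights.

\begin{lemma}\label{sparse}
For every $\beta>0$ there is $C_\beta$ such that $F_K(t)$ is $(C_\beta,\beta)$-homogeneous for all $K\in\N$ and $t\in\R$.
\end{lemma}

\begin{proof}
Let $\kappa=\log2/\log(10K)$. We show that $F_K(t)$ is $(C,\kappa)$-homogeneous with an absolute constant $C$. This suffices: only finitely many $K$ have $\kappa>\beta$, and for those the sets $F_K(t)$ have bounded cardinality.

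All the $z_w$ belong to $Z=\{\sum_{i\geq1}e_i\rho^i:e_i\in\{0,1\}\}$. Two points of $Z$ whose digits first differ at the index $i$ are at a distance between $\rho^i/2$ and $2\rho^i$. To cover a subset of $Z$ of diameter at most $R$ by sets of diameter at most $r$, it is therefore enough to group its points according to the digits with $r/2<\rho^i\leq2R$. There are at most $2(4R/r)^\kappa$ groups, so $Z$ is $(8,\kappa)$-homogeneous.

Let $B\subset F_K(t)$ have diameter at most $R$, and let $0<r\leq R$. Note that $|u_w(t)-a_w(t)|\leq 2r_{|w|}$. We split $B$ into three parts.

The anchors in $B$, and the shuttles in $B$ whose level satisfies $r_j\leq r$, lie within distance $2r$ of a subset of $Z\times\{0\}$ of diameter at most $5R$. They are covered by $C(R/r)^\kappa$ sets of diameter at most $r$.

For the shuttles $u_w(t)\in B$ with $r<r_{|w|}\leq R$, the numbers $z_w$ form a subset of $Z$ of diameter at most $5R$. They only involve powers of $\rho$ larger than $r$, so they are more than $r/2$ apart. There are at most $C(R/r)^\kappa$ of them.

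Finally, $B$ contains at most one shuttle of each level $j$ with $r_j>R$, by \eqref{samelevel}. At most two such levels satisfy $r_{j+1}\leq2R$. For the other levels the heights $r_{j+1}$ differ by more than $R$, so at most one of them occurs in $B$. The third part thus has at most three points.
\end{proof}

\subsection{The cables.}
For $\eps>0$ let $\VV_K^\eps$ be the family of the slowed functions $t\mapsto v(\eps t)$, $v\in\VV_K$. We call $\UU=\VV_K^\eps$ \emph{admissible} if $1/\eps\in\N$ and all its members are $1$-Lipschitz. There are countably many admissible families, and for each $K$ the family $\VV_K^{1/i}$ is admissible for all large $i\in\N$. For $k\in\N$ put
\[
G_k(\UU)=\{(x,u(x_1)):x\in\R^k,\ u\in\UU\}\subset\R^k\times\R^2 .
\]

\begin{lemma}\label{cable}
For every $\beta>0$ there is $C_\beta'$ such that $G_1(\UU)$ is $(C'_\beta,1+\beta)$-homogeneous for every admissible $\UU$.
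\end{lemma}

\begin{proof}
Let $\UU=\VV_K^\eps$, let $B\subset G_1(\UU)$ have diameter at most $R$, and let $0<r\leq R$. Cover the projection of $B$ to the first axis by at most $2R/r$ intervals of length $r$. If $t$ belongs to one of these intervals, the part of $B$ above that interval lies within distance $2r$ of a subset of $\{t\}\times F_K(\eps t)$ of diameter at most $5R$. Now apply Lemma \ref{sparse}.
\end{proof}

Fix a sequence $(\UU_m)_{m\in\N}$ of admissible families in which each admissible family occurs infinitely often.

By an \emph{arc} we mean a smooth embedding $\gamma:[0,\ell_\gamma]\to\R^3$ of unit speed. For each arc we fix a smooth family of linear isometries $\nu_\gamma(t):\R^2\to\gamma'(t)^\perp$, and we put
\[
\Psi_\gamma(t,y)=\gamma(t)+\nu_\gamma(t)y .
\]
The differential of $\Psi_\gamma$ at each point $(t,0)$ is an isometry.

We define finite families $\Gamma_1\subset\Gamma_2\subset\cdots$ of pairwise disjoint arcs. Let $\Gamma_1$ consist of a unit segment, and let $s_0=1$. Given $\Gamma_m$, choose $0<s_m\leq2^{-m}s_{m-1}$ so small that, with $D_\gamma=[0,\ell_\gamma]\times\overline B(0,s_m)$,
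\begin{enumerate}[label=(T\arabic*)]
\item the tubes $\Psi_\gamma(D_\gamma)$, $\gamma\in\Gamma_m$, are more than $3s_m$ apart;
\item if $\gamma\in\Gamma_m$, $\xi,\xi'\in D_\gamma$ and $|\Psi_\gamma(\xi)-\Psi_\gamma(\xi')|\leq3s_m$, then
\[
\tfrac12|\xi-\xi'|\leq|\Psi_\gamma(\xi)-\Psi_\gamma(\xi')|\leq2|\xi-\xi'| .
\]
\end{enumerate}
This is possible by compactness. Put $\eta_m=s_m/4$, and let $\Gamma_{m+1}$ consist of the curves
\begin{equation}\label{newarcs}
t\mapsto\Psi_\gamma\big(t,\eta_m u(t/\eta_m)\big),\qquad t\in[0,\ell_\gamma],\quad\gamma\in\Gamma_m,\quad u\in\UU_m,
\end{equation}
reparametrized by arc length. By (T1) and (T2), these are pairwise disjoint arcs. They include the arcs of $\Gamma_m$, because $0\in\UU_m$.

Let $\Sigma_m$ be the union of the arcs of $\Gamma_m$, and define
\begin{equation}\label{defW}
\Sigma=\overline{\bigcup_m\Sigma_m}\subset\R^3,\qquad W=\Sigma\times[0,1]^{d-1}\subset\R^{n+1}.
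\end{equation}
Every point of $\Sigma_{m+1}$ is within distance $s_m/2$ of $\Sigma_m$. Hence every point of $\Sigma$ is within distance $s_m$ of $\Sigma_m$. In particular, $W$ is compact.

\begin{proposition}\label{dimension}
The Assouad dimension of $W$ is $n-1$.
\end{proposition}

\begin{proof}
As $\Sigma$ contains a segment, it suffices to show that its Assouad dimension is at most $1$. Fix $\beta>0$. Let $0<r\leq R$ and let $B\subset\Sigma$ have diameter at most $R$.

Suppose first that $s_{m+1}\leq r\leq R\leq s_m$ for some $m\in\N$. Then $B$ lies within distance $r$ of a set $B'\subset\Sigma_{m+1}$ of diameter at most $3R$. By (T1), $B'$ lies in a single tube. By (T2), it is a $2$-biLipschitz image of a subset of $\eta_mG_1(\UU_m)$. Lemma \ref{cable} gives
\[
\cov(B,r)\leq C(R/r)^{1+\beta},
\]
where $C\geq 1$ depends only on $\beta$.

For general $r\leq R\leq s_1$, let $k$ be the number of the $s_m$ in $(r,R)$. Applying the last estimate $k+1$ times, we get $\cov(B,r)\leq C^{k+1}(R/r)^{1+\beta}$. Since $R/r\geq2^{k(k-1)/2}$, we have $C^{k+1}\leq C'(R/r)^\beta$ with $C'$ independent of $k$. As $\Sigma$ is bounded, radii $R>s_1$ only change the constant. So the Assouad dimension of $\Sigma$ is at most $1+2\beta$ for every $\beta>0$.
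\end{proof}

\section{Regular maps from the moving points to the line}\label{onedim}

\begin{proposition}\label{noselection}
Let $K\in\N$. There is no family of functions $H_v:(0,1)\to\R$, $v\in\VV_K$, such that
\begin{enumerate}[label=(H\arabic*)]
\item $|H_v(s)-H_v(t)|\leq5K\sqrt M\,\Lip(v)\,|s-t|^{1/2}$ for all $v\in\VV_K$ and $s,t\in(0,1)$;
\item for every $t\in(0,1)$, the map $v(t)\mapsto H_v(t)$ from $F_K(t)$ to $\R$ is $K$-regular.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume that such a family exists. By (H1), each $H_{a_w}$ is a constant, which we call $c_w$.

Let $|w|=j\leq K$. By \eqref{siblings} and (H2), no $K+1$ of the $2K+1$ numbers $c_{wk}$ have mutual distances less than $10Kr_{j+1}$. Their median is therefore at least $10Kr_{j+1}$ above the smallest of them and at least $10Kr_{j+1}$ below the largest. Starting from the empty word $w_0$, choose $w_{j+1}$ among the words $w_jk$ so that $c_{w_{j+1}}$ is this median. Put
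\[
c=c_{w_{K+1}},\qquad H_j=H_{u_{w_j}}\quad(0\leq j\leq K).
\]

We claim that $H_j$ takes the value $c$ in every closed interval of length $1/N_j$ contained in $(0,1)$. In such an interval the shuttle $u_{w_j}$ visits each of the points $(z_{w_jk},r_{j+1})$. At the time of that visit, $|H_j-c_{w_jk}|\leq Kr_{j+1}$ by (H2). Also $|c-c_{w_{j+1}}|\leq Kr_{j+1}$, by \eqref{descend} and (H2). Choosing $k$ with $c_{w_jk}$ largest, and then smallest, we see that $H_j$ takes a value at least $c+8Kr_{j+1}$ and a value at most $c-8Kr_{j+1}$. As $H_j$ is continuous, the claim follows.

Put $t_{K+1}=1/4$. For $j=K,K-1,\dots,0$ in turn, use the claim to choose
\[
t_j\in[t_{j+1},\,t_{j+1}+1/N_j]\quad\text{with}\quad H_j(t_j)=c .
\]
Since $N_K=4$ and $N_{j-1}\geq2N_j$, all these intervals lie in $[1/4,3/4]$, and $|t_0-t_j|\leq2/N_{j-1}$ for $1\leq j\leq K$. We have $\Lip(u_{w_j})\leq\pi N_j$. So (H1) and \eqref{frequencies} give
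\[
|H_j(t_0)-c|\leq5\pi K\sqrt M\,N_j\Big(\frac2{N_{j-1}}\Big)^{1/2}=\frac{5\pi}{\sqrt{1000}}\,r_{K+1}<\frac{r_{K+1}}2\qquad(1\leq j\leq K),
\]
while $H_0(t_0)=c$. The $K+1$ numbers $H_j(t_0)$ thus have mutual distances less than $r_{K+1}$. On the other hand, the points $u_{w_j}(t_0)$ have heights $r_1,\dots,r_{K+1}$, so their mutual distances exceed $r_{K+1}$. This contradicts (H2).
\end{proof}

\section{Blow-up}\label{blowup}

\subsection{From positive measure to a regular map.}
The next result is a case of the blow-up principle of \cite[Chapter 12]{DS}. For our sets it has a short proof.

\begin{proposition}\label{toregular}
Let $X$ be a set constructed as in Section \ref{hull}. If there is a Lipschitz map $f:X\to\R^n$ with $\HH^\alpha(f(X))>0$, then there is a regular map $g:X\to\R^n$.
\end{proposition}

\begin{proof}
Let $L=\Lip(f)$. For $b>0$ consider the closed set
\[
Y_b=\big\{y\in\R^n:\ \mu\big(f^{-1}(B(y,r))\big)\leq b\,r^\alpha\text{ for all }r>0\big\}.
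\]
By the $5r$-covering lemma, $\R^n\setminus Y_b$ is covered by balls whose radii $t_i$ satisfy $\sum t_i^\alpha\leq5^\alpha/b$. So the complement of $\bigcup_{b\in\N}Y_b$ is $\HH^\alpha$-null. Fix $b$ with $\HH^\alpha(f(X)\cap Y_b)>0$ and let $E=f^{-1}(Y_b)$. As $f$ is Lipschitz, $\mu(E)>0$.

The cubes $R_\omega$ with words of a given length partition $X$ up to a null set, and their diameters tend to zero with the length. By the martingale convergence theorem, there are words $\omega_k$ such that $\mu(E\cap R_{\omega_k})/\mu(R_{\omega_k})\to1$. Fix $x_0\in X$ and put
\[
E_k=S_{\omega_k}^{-1}(E\cap R_{\omega_k}),\qquad g_k=\lambda_{\omega_k}^{-1}\big(f\circ S_{\omega_k}-f(S_{\omega_k}(x_0))\big).
\]
The maps $g_k$ are $L$-Lipschitz, so we may assume that they converge uniformly on $X$ to an $L$-Lipschitz map $g$. By \eqref{scaling}, we have $\mu(E_k)\to1$ and
\begin{equation}\label{growth}
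\mu\big(g_k^{-1}(B(g_k(x),r))\big)\leq b\,r^\alpha\quad\text{for all }x\in E_k,\ r>0 .
\end{equation}

Suppose that $x_1,\dots,x_p\in X$, with $p\geq2$, have mutual distances $>\delta$, and that their images under $g$ have mutual distances $<\delta$. For large $k$ the same holds for $g_k$, and $B(x_1,\delta)$ contains a point $x\in E_k$. The disjoint sets $X\cap B(x_i,\delta/2)$ are then mapped by $g_k$ into $B(g_k(x),(2L+1)\delta)$. Ahlfors regularity and \eqref{growth} give
\[
p\,C^{-1}(\delta/2)^\alpha\leq b\,(2L+1)^\alpha\delta^\alpha .
\]
So $p$ is bounded independently of $\delta$, and $g$ is regular.
\end{proof}

\subsection{Blow-up where the Jacobian is almost maximal.}
In the rest of this section $W$ is the set \eqref{defW}, and we assume that $f:W\to\R^n$ is $K$-regular. For $\gamma\in\Gamma=\bigcup_m\Gamma_m$ define
\[
f_\gamma:[0,\ell_\gamma]\times[0,1]^{d-1}\to\R^n,\qquad f_\gamma(x)=f(\gamma(x_1),x_2,\dots,x_d).
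\]
These maps are $K$-Lipschitz, so
\[
J_*=\sup_{\gamma\in\Gamma}\|J(Df_\gamma)\|_{L^\infty}
\]
is finite. For a map $g$ defined on $G_d(\UU)$ and for $u\in\UU$, we write $g_u(x)=g(x,u(x_1))$, $x\in\R^d$.

\begin{lemma}\label{maximal}
There is an injective linear map $A:\R^d\to\R^n$ with $J(A)=J_*$ and with the following property. For every admissible $\UU$ there is a $K$-regular map $g:G_d(\UU)\to\R^n$ such that $g(x,0)=Ax$ for all $x\in\R^d$, and
\begin{equation}\label{jacobian}
J(Dg_u)\leq J_*\sqrt{1+\Lip(u)^2}\quad\text{almost everywhere, for all }u\in\UU.
\end{equation}
\end{lemma}

\begin{proof}
For each $k\in\N$ choose an arc $\gamma\in\Gamma$ and an interior point $p$ at which $f_\gamma$ is differentiable, so that $A_k=Df_\gamma(p)$ satisfies $J_*-1/k\leq J(A_k)\leq J_*$. We first construct $g$ with $A_k$ in place of $A$. Put
\[
\Phi(x,y)=(\Psi_\gamma(x_1,y),x_2,\dots,x_d).
\]
This map is smooth near $(p,0)\in\R^d\times\R^2$, and its differential there is an isometry.

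Let $\UU=\VV^\eps_{K'}$ be admissible. There are infinitely many $m$ with $\gamma\in\Gamma_m$ and $\UU_m=\UU$, and we only consider those. Choose $p^m\in\R^d$ with $|p^m-p|\leq\eta_m/\eps$ and with first coordinate in $(\eta_m/\eps)\Z$. Define
\[
g^m(x,y)=\frac{f\big(\Phi(p^m+\eta_mx,\eta_my)\big)-f_\gamma(p^m)}{\eta_m}.
\]
The members of $\UU$ have period $1/\eps$. So by \eqref{newarcs}, $g^m$ is defined on any given bounded subset of $G_d(\UU)$ once $m$ is large.

Up to translations, the maps $(x,y)\mapsto\eta_m^{-1}\Phi(p^m+\eta_mx,\eta_my)$ converge locally in $C^1$ to an isometry. Moreover $g^m(0,0)=0$. By the Arzel\`a--Ascoli theorem, a subsequence of $(g^m)$ converges locally uniformly to a map $g$ on $G_d(\UU)$, and $g$ is $K$-regular because $f$ is. Since $f_\gamma$ is differentiable at $p$ and $|p^m-p|=O(\eta_m)$, we have $g(x,0)=A_kx$.

Let $u\in\UU$. The derivative of the curve \eqref{newarcs} is
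\[
\gamma'(t)+\nu_\gamma(t)u'(t/\eta_m)+\eta_m\nu_\gamma'(t)u(t/\eta_m).
\]
The first two terms are orthogonal, so the speed of the curve is at most $\sqrt{1+\Lip(u)^2}+O(\eta_m)$. Let $\tilde\gamma\in\Gamma_{m+1}$ be its unit speed parametrization. Up to translations and a common rescaling of domain and target, $g^m_u$ is obtained from $f_{\tilde\gamma}$ by a change of the first variable whose derivative is that speed. Since $J(Df_{\tilde\gamma})\leq J_*$ almost everywhere,
\[
J(Dg^m_u)\leq J_*\sqrt{1+\Lip(u)^2}+O(\eta_m)\quad\text{almost everywhere.}
\]
Lemma \ref{minors} now gives \eqref{jacobian}.

Finally, pass to a subsequence along which $A_k\to A$. Then $J(A)=J_*$. For each admissible $\UU$, the maps just constructed have a further subsequence that converges locally uniformly as $k\to\infty$. The limit is $K$-regular, equals $A$ on $\R^d\times\{0\}$, and satisfies \eqref{jacobian} by Lemma \ref{minors}. In particular the linear map $A$ is regular, hence injective.
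\end{proof}

\subsection{The transverse component.}
Recall that $n=d+1$. After an orthogonal change of coordinates in $\R^n=\R^d\times\R$, we may assume that
\[
Ax=(A_0x,0),\qquad\det A_0=J_*>0 .
\]
For $g$ as in Lemma \ref{maximal} and $u\in\UU$, write $g_u=(P_u,h_u)$, with $P_u:\R^d\to\R^d$ and $h_u:\R^d\to\R$. As $\Lip(u)\leq1$, the map $g_u$ is $2K$-Lipschitz. As $|u|\leq2$, comparison with $g(x,0)$ gives
\begin{equation}\label{bounded}
|P_u(x)-A_0x|\leq2K,\qquad|h_u(x)|\leq2K\qquad(x\in\R^d).
\end{equation}
The next estimate is where the equality $J(A)=J_*$ is used.

\begin{lemma}\label{energy}
For every $u\in\UU$,
\[
\limsup_{R\to\infty}\frac1{(2R)^d}\int_{[-R,R]^d}|\nabla h_u|^2\leq16K^2\Lip(u)^2 .
\]
\end{lemma}

\begin{proof}
Let $\theta=\Lip(u)$. At a point where $g_u$ is differentiable and \eqref{jacobian} holds, put $B=DP_u$, $\xi=\nabla h_u$ and $s=|\xi|^2/(4K^2)\in[0,1]$. If $B$ is invertible, then $|\xi|\leq2K|(B^T)^{-1}\xi|$, and therefore
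\[
J(Dg_u)^2=\det(B^TB+\xi\xi^T)=(\det B)^2\big(1+|(B^T)^{-1}\xi|^2\big)\geq(\det B)^2(1+s).
\]
The inequality between the outer terms also holds when $\det B=0$. Since $(1+s)^{-1/2}\leq1-s/4$ on $[0,1]$, it follows from \eqref{jacobian} that
\begin{equation}\label{pointwise}
\det DP_u\leq J_*(1+\theta^2)\Big(1-\frac s4\Big)\leq J_*\Big(1+\theta^2-\frac{|\nabla h_u|^2}{16K^2}\Big).
\end{equation}

By \eqref{bounded}, the $2K$-Lipschitz maps $x\mapsto P_u(Rx)/R$ converge uniformly to $A_0$ as $R\to\infty$. By Lemma \ref{minors}, the mean of $\det DP_u$ over $[-R,R]^d$ tends to $\det A_0=J_*$. Taking means in \eqref{pointwise} and dividing by $J_*$ proves the lemma.
\end{proof}

\begin{proposition}\label{selection}
If there is a $K$-regular map $f:W\to\R^n$, then there is a family $(H_v)_{v\in\VV_K}$ satisfying (H1) and (H2).
\end{proposition}

\begin{proof}
We let $\eps\to0$ through the values for which $\VV_K^\eps$ is admissible. For each of them take the map $g^\eps$ that Lemma \ref{maximal} provides for $\UU=\VV_K^\eps$. For $v\in\VV_K$ write
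\[
g^\eps(x,v(\eps x_1))=(P^\eps_v(x),h^\eps_v(x)).
\]
Put $\Lambda=2K\|A_0^{-1}\|$, which does not depend on $\eps$. Given $y\in\R^d$, the map $x\mapsto y+x-A_0^{-1}P_v^\eps(x)$ takes its values in $\overline B(y,\Lambda)$, by \eqref{bounded}. Brouwer's fixed point theorem shows that
\begin{equation}\label{brouwer}
\text{there is }x\in\overline B(y,\Lambda)\text{ with }P^\eps_v(x)=A_0y .
\end{equation}

\emph{Choice of a long box.} By Lemma \ref{energy}, the means over $[-R,R]^d$ of the nonnegative function
\[
e=\sum_{v\in\VV_K}\frac{|\nabla h_v^\eps|^2}{\eps^2(\Lip(v)^2+\eps)}
\]
have upper limit at most $16K^2M$. The boxes
\[
b+[0,1/\eps]\times[-\Lambda,\Lambda]^{d-1},\qquad b\in\eps^{-1}\Z\times(2\Lambda\Z)^{d-1},
\]
tile $\R^d$. So the mean of $e$ over one of them is at most $25K^2M$. Call this box $T^\eps$ and its base point $b^\eps$. Then, for every $v\in\VV_K$,
\begin{equation}\label{box}
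\frac1{|T^\eps|}\int_{T^\eps}|\nabla h_v^\eps|^2\leq25K^2M\,\eps^2\big(\Lip(v)^2+\eps\big).
\end{equation}

\emph{Definition of $H_v$.} For $x\in T^\eps$ let $\tau^\eps(x)=\eps(x_1-b^\eps_1)\in[0,1]$. By periodicity, $v(\eps x_1)=v(\tau^\eps(x))$. Let $H_v^\eps(t)$ be the mean of $h_v^\eps$ over the cross-section $\{x\in T^\eps:\tau^\eps(x)=t\}$, which is a single point if $d=1$. The function $H^\eps_v$ is Lipschitz and bounded by $2K$. By Jensen's inequality and \eqref{box},
\[
\int_0^1|(H_v^\eps)'|^2\leq25K^2M\big(\Lip(v)^2+\eps\big).
\]
By the Cauchy--Schwarz inequality and the Arzel\`a--Ascoli theorem, along a subsequence each $H_v^\eps$ converges uniformly to a function $H_v$ satisfying (H1). From now on we stay in this subsequence.

We claim that
\begin{equation}\label{uniform}
\sup_{x\in T^\eps}\big|h_v^\eps(x)-H_v(\tau^\eps(x))\big|\longrightarrow0 .
\end{equation}
Indeed, $|T^\eps|=(2\Lambda)^{d-1}/\eps$, so \eqref{box} gives $\int_{T^\eps}|\nabla h_v^\eps|^2=O(\eps)$. For small $\eps$, each cross-section lies in a cube of side $2\Lambda$ contained in $T^\eps$. Uniformly Lipschitz functions on a cube of fixed size whose Dirichlet integrals tend to zero have oscillations tending to zero, by the Poincar\'e inequality and the Arzel\`a--Ascoli theorem. So the oscillation of $h_v^\eps$ on a cross-section tends to zero, uniformly over the cross-sections. This proves \eqref{uniform}.

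\emph{Proof of (H2).} Fix $t\in(0,1)$. As $g^\eps$ is $K$-Lipschitz, we have $|h_v^\eps-h_{v'}^\eps|\leq K|v(t)-v'(t)|$ on the cross-section $\{\tau^\eps=t\}$, for any two members $v,v'$ of $\VV_K$. Hence the map $v(t)\mapsto H_v(t)$ is $K$-Lipschitz.

Suppose that there are $\delta>0$ and $v_0,\dots,v_K\in\VV_K$ such that
\[
|v_i(t)-v_j(t)|>\delta\quad\text{and}\quad|H_{v_i}(t)-H_{v_j}(t)|<\delta\qquad(i\neq j).
\]
Let $y^\eps=b^\eps+(t/\eps,0,\dots,0)$. By \eqref{brouwer}, there are points $x^{i,\eps}\in\overline B(y^\eps,\Lambda)$ with $P^\eps_{v_i}(x^{i,\eps})=A_0y^\eps$. For small $\eps$ they lie in $T^\eps$, and $\tau^\eps(x^{i,\eps})\to t$. Consider the $K+1$ points
\[
\big(x^{i,\eps},\,v_i(\tau^\eps(x^{i,\eps}))\big)\in G_d(\VV_K^\eps),\qquad0\leq i\leq K.
\]
For small $\eps$ their mutual distances exceed $\delta$, because their components in $\R^2$ tend to the $v_i(t)$. Their images under $g^\eps$ are the points $(A_0y^\eps,h^\eps_{v_i}(x^{i,\eps}))$, and $h^\eps_{v_i}(x^{i,\eps})\to H_{v_i}(t)$ by \eqref{uniform}. So for small $\eps$ the images have mutual distances less than $\delta$. This is impossible, since $g^\eps$ is $K$-regular.
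\end{proof}

\section{The set $X$ does not look down on $\R^n$}\label{conclusion}

\begin{proof}[Proof of Theorem \ref{noregular}]
The compact set $W$ in \eqref{defW} has Assouad dimension $n-1$ by Proposition \ref{dimension}. By Propositions \ref{noselection} and \ref{selection}, it has no $K$-regular map into $\R^n$, for any $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have $n\geq 2$ and $n-1<\alpha\leq n$. Replace $W$ by a homothetic copy inside $Q_0$. It is $(C_0,\beta)$-homogeneous for some $\beta<\alpha$, so Section \ref{hull} applies. Let $X\supset W$ be the set \eqref{defX}. By Proposition \ref{BPI}, it is Ahlfors $\alpha$-regular and satisfies (i).

Suppose that $A\subset X$ and that $f:A\to\R^n$ is Lipschitz with $\HH^\alpha(f(A))>0$. Extending each coordinate, we may assume that $A=X$. Proposition \ref{toregular} gives a regular map from $X$ to $\R^n$. Its restriction to $W$ contradicts Theorem \ref{noregular}.
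\end{proof}

\begin{proof}[Proof of Corollary \ref{noleast}]
Take $\alpha=n$ in Theorem \ref{main}. By (ii), $X$ does not look down on $\R^n$. If $X$ and $\R^n$ both looked down on a BPI space $Y$, then $Y$ would look down on $\R^n$, since $\R^n$ is minimal. By transitivity, so would $X$.
\end{proof}

Known results show that Theorem \ref{main} does not extend to $\alpha\leq1$. A compact regular set of dimension $\alpha<1$ has a biLipschitz embedding into $\R$ \cite{MS}. Now let $X$ be a BPI space of dimension $1$. If it is uniformly disconnected, it is biLipschitz equivalent to an ultrametric space \cite[Chapter 15]{DS}, and it looks down on $\R$ by \cite[Theorem 1.2]{KMZ}. Otherwise one of its weak tangents contains a nondegenerate continuum, which a distance function maps onto an interval. This weak tangent is BPI equivalent to $X$ \cite[Chapter 9]{DS}, so again $X$ looks down on $\R$.

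Our set is generated by countably many homotheties. The method does not decide whether a set of integer dimension $n$ generated by finitely many similarities with the open set condition must look down on $\R^n$.

\begin{thebibliography}{99}

\bibitem{As} P. Assouad, \emph{Plongements lipschitziens dans $\R^n$}, Bull. Soc. Math. France \textbf{111} (1983), 429--448.

\bibitem{BP} M. Badger and K. Palmer, \emph{Space-filling surfaces: sharp H\"older continuous parameterizations from squares to cubes}, arXiv:2608.21246.

\bibitem{BK} D. Burago and B. Kleiner, \emph{Separated nets in Euclidean space and Jacobians of biLipschitz maps}, Geom. Funct. Anal. \textbf{8} (1998), 273--282.

\bibitem{Da} B. Dacorogna, \emph{Direct methods in the calculus of variations}, second edition, Springer, 2008.

\bibitem{DS} G. David and S. Semmes, \emph{Fractured fractals and broken dreams}, Oxford University Press, 1997.

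\bibitem{GCD1} G. C. David, \emph{Tangents and rectifiability of Ahlfors regular Lipschitz differentiability spaces}, Geom. Funct. Anal. \textbf{25} (2015), 553--579.

\bibitem{GCD2} G. C. David, \emph{On the Lipschitz dimension of Cheeger--Kleiner}, arXiv:1908.04421.

\bibitem{Ga} A. G\'asp\'ar, \emph{Solution of Laczkovich's Lipschitz mapping problem}, arXiv:2610.38834.

\bibitem{JR} M. Joseph and T. Rajala, \emph{Products of snowflaked Euclidean lines are not minimal for looking down}, Anal. Geom. Metr. Spaces \textbf{5} (2017), 78--97.

\bibitem{Kel} T. Keleti, \emph{A peculiar set in the plane constructed by Vitushkin, Ivanov and Melnikov}, Real Anal. Exchange \textbf{20} (1994/95), 291--312.

\bibitem{KMZ} T. Keleti, A. M\'ath\'e and O. Zindulka, \emph{Hausdorff dimension of metric spaces and Lipschitz maps onto cubes}, Int. Math. Res. Not. (2014), 289--302.

\bibitem{Kir} B. Kirchheim, \emph{Rectifiable metric spaces: local structure and regularity of the Hausdorff measure}, Proc. Amer. Math. Soc. \textbf{121} (1994), 113--123.

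\bibitem{La} T. J. Laakso, \emph{Plane with $A_\infty$-weighted metric not bilipschitz embeddable to $\R^n$}, Bull. London Math. Soc. \textbf{34} (2002), 667--676.

\bibitem{LP} U. Lang and C. Plaut, \emph{Bilipschitz embeddings of metric spaces into space forms}, Geom. Dedicata \textbf{87} (2001), 285--307.

\bibitem{LLR} E. Le Donne, S. Li and T. Rajala, \emph{Ahlfors-regular distances on the Heisenberg group without biLipschitz pieces}, Proc. London Math. Soc. \textbf{115} (2017), 348--380.

\bibitem{LS} S. Li and R. Schul, \emph{Characterizing rectifiability via biLipschitz pieces of Lipschitz mappings on the space}, arXiv:2510.13525.

\bibitem{MS} P. Mattila and P. Saaranen, \emph{Ahlfors--David regular sets and bilipschitz maps}, Ann. Acad. Sci. Fenn. Math. \textbf{34} (2009), 487--502.

\bibitem{Pa} T. D. Parsons, \emph{Pursuit-evasion in a graph}, Theory and applications of graphs, Lecture Notes in Math. 642, Springer, 1978, 426--441.

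\bibitem{Pr} D. Preiss, \emph{Differentiability of Lipschitz functions on Banach spaces}, J. Funct. Anal. \textbf{91} (1990), 312--345.

\bibitem{VIM} A. G. Vitushkin, L. D. Ivanov and M. S. Melnikov, \emph{Incommensurability of the minimal linear measure with the length of a set}, Dokl. Akad. Nauk SSSR \textbf{151} (1963), 1256--1259.

\end{thebibliography}
\end{document}
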